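\documentclass[10pt]{amsart}
\usepackage{amssymb, amsfonts, amsthm, amsmath, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}
\pagestyle{headings}

\title[Affine Deligne-Lusztig varieties in the critical strips]{Closed dimension formulas for affine Deligne-Lusztig varieties in the critical strips, and their limits}
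\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a closed formula for the dimension of a basic affine Deligne-Lusztig variety in the affine flag variety of a split group. The alcove may lie in any number of critical strips, provided that it keeps an explicit distance from the remaining ones. Besides the expected length term, the formula contains a correction term which can be arbitrarily large. We then show that some such hypothesis is unavoidable. Consider the full additive elements of Beazley's non-emptiness theorem, with the regularity assumption removed. For these the variety is still non-empty, but already for $GL_n$ and $b=1$ it is NP-complete to decide whether its dimension reaches a given value. Both proofs use a reduction to chains of reflections in the finite Weyl group.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The varieties which Deligne and Lusztig attach in \cite{DL} to the elements $w$ of a finite Weyl group are never empty, and their dimension is $\ell(w)$. Their analogs for loop groups, introduced by Rapoport \cite{Rap}, depend on an element $x$ of the affine Weyl group and on an element $b$ of the loop group. For these varieties $X_x(b)$, non-emptiness and dimension are both delicate questions.

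Suppose first that $b$ is basic. Beazley proved in \cite{Be} that $X_x(b)$ is non-empty when $x$ and $b$ lie in the same connected component, the finite part of $x$ has full support, its translation part is regular, and a length additivity condition holds. Her theorem covers $GL_n$ and the types $C_2$ and $G_2$. G\"ortz and He \cite{GH} and He \cite{He14} then treated the shrunken Weyl chambers, which are what remains of the apartment after the critical strips have been removed. There the dimension is given by a closed formula conjectured in \cite{GHKR10}. Non-emptiness was settled for every $x$ by G\"ortz, He, and Nie \cite{GHN}, and their criterion was made more explicit by Lim \cite{Lim} and Schremmer \cite{SchLevi}. Viehmann \cite{Vie} determined the smallest $b$ for which $X_x(b)$ is non-empty, and computed the dimension under a regularity assumption. For other $b$ we refer to \cite{MST}, \cite{He21}, and \cite{SchDBG}.

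Much less is known about dimensions inside the critical strips. Each individual dimension can be found by an exhaustive computation with folded galleries \cite{GHKR06, GHKR10} or class polynomials \cite{He14}. The search for a formula is singled out as a major open problem in \cite[\S 4]{HeICM}. The closest result of which we are aware is a formula announced by Lim in \cite{Lim} for groups of semisimple rank two and alcoves in exactly one strip.

We address this problem from both sides. We prove a closed formula in every rank and for any number of strips, under an explicit spacing condition. We also show that without this condition the problem is NP-hard, even among the additive elements of \cite{Be} once their translation part is allowed to be singular.

\subsection{Notation}\label{S:notation}

Let $k$ be a finite field, $L=\overline{k}((\pi))$, and $\sigma$ the Frobenius of $L$ over $k((\pi))$. Let $G$ be a split connected reductive group over $k$ with split maximal torus $A$. We assume that its root system $R$ is irreducible. Fix positive roots $R^+$, and write $\rho$ and $\rho^\vee$ for the half sums of the positive roots and coroots. Let $W$ be the Weyl group and $S$ its set of simple reflections. For $w\in W$ we put $\Inv(w)=\{\beta\in R^+\mid w\beta\notin R^+\}$, and we write $\supp(w)$ for the set of letters in a reduced word for $w$.

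Let $V$ be the quotient of $X_*(A)_\R$ by the central cocharacters. We identify $V$ with its dual by a $W$-invariant inner product $\la\ ,\ \ra$. For $g\in W$, let $V^g$ be the fixed space of $g$ and $\rk(g)$ its codimension. For $\lambda\in V$ put $P(\lambda)=\{\beta\in R\mid \la\beta,\lambda\ra>0\}$.

An element $x=\pi^\lambda w$ of $\tW=X_*(A)\rtimes W$ acts on $V$ by $p\mapsto \lambda+wp$, and we write $\bar x=w$ for its finite part. The base alcove $\ba$ is the dominant alcove whose closure contains $0$. It determines an Iwahori subgroup $I$, the set $\tS$ of simple affine reflections, and the subgroup $\Omega\subset\tW$ of elements of length zero. For $s\in\tS$, let $\alpha_s\in R$ be the root which is normal to the corresponding wall and points into $\ba$.

The $\sigma$-conjugacy class of $b\in G(L)$ is determined by its Kottwitz invariant $\eta_G(b)$ and its dominant Newton point $\nu_b\in V$. It is basic if $\nu_b=0$. The defect $\df(b)$ is the rank of $G$ minus the $k((\pi))$-rank of the $\sigma$-centralizer of $b$.

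\subsection{Affine Deligne-Lusztig varieties and critical strips}\label{S:adlvs}

The varieties in question are
\[
X_x(b)=\{g\in G(L)/I \mid g^{-1}b\sigma(g)\in IxI\}.
\]
Fix $p\in\ba$, and for $\beta\in R$ put $k_\beta(x)=\lfloor\la\beta,xp\ra\rfloor-\lfloor\la\beta,p\ra\rfloor$. This is the signed number of walls normal to $\beta$ which separate $\ba$ from $x\ba$. Set
\begin{gather*}
P_x=\{\beta\in R\mid k_\beta(x)>0\},\qquad R_x=\{\beta\in R\mid k_\beta(x)=0\},\\
\LP(x)=\{v\in W\mid P_x\subset vR^+\}.
\end{gather*}
The pairs $\pm\gamma\in R_x$ index the \emph{critical strips} containing $x\ba$, and $x$ is \emph{shrunken} if $R_x=\emptyset$. Up to conventions, $\LP(x)$ is the set of length positive elements of \cite{SchGen}; see also \cite{Lim}. It always contains the Weyl chamber of $x\ba$, and it contains nothing else if $x$ is shrunken.

\begin{defn}
We say that $R_x$ is \emph{closed} if every root which is a sum of two elements of $R_x$ lies in $R_x$. We say that $x$ is \emph{well spaced} if
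\begin{equation}\label{E:spaced}
|k_\beta(x)|>\sum_{\gamma\in R_x\cap R^+}|\la\beta,\gamma^\vee\ra|\qquad\text{for all }\beta\in R\setminus R_x.
\end{equation}
\end{defn}

Shrunken elements are well spaced, because the sum is then empty. Whenever $\beta$, $\gamma$, and $\beta+\gamma$ are roots, we have
\begin{equation}\label{E:shi}
|k_{\beta+\gamma}(x)-k_\beta(x)-k_\gamma(x)|\leq 1.
\end{equation}
It follows that $R_x$ is closed if $x$ is well spaced.

\subsection{Statement of the theorems}\label{S:thm}

For $x\in\tW$ with finite part $w$, define
\begin{align*}
\ell_\eta(x)&=\min_{v\in\LP(x)}\ell(v^{-1}wv),\\
\delta(x)&=\min_{v\in\LP(x)}\#\{\gamma\in R_x\cap vR^+\mid w\gamma\notin vR^+\}.
\end{align*}
When $R_x$ is closed, Lemma \ref{T:invariants} evaluates both numbers without any search through $\LP(x)$.

\begin{theorem}\label{T:main}
Let $x\in\tW$ have positive length and finite part $w$. Suppose that $R_x$ is closed and that $\supp(v^{-1}wv)=S$ for all $v\in\LP(x)$. Then for every $b\in G(L)$,
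\begin{equation}\label{E:main}
\dim X_x(b)\leq \tfrac12\bigl(\ell(x)+\ell_\eta(x)-\df(b)\bigr)-\la\rho,\nu_b\ra-\delta(x).
\end{equation}
If $x$ is well spaced and $b$ is basic with $\eta_G(b)=\eta_G(x)$, then $X_x(b)\neq\emptyset$ and
\begin{equation}\label{E:formula}
\dim X_x(b)=\tfrac12\bigl(\ell(x)+\ell_\eta(x)-\df(b)\bigr)-\delta(x).
\end{equation}
\end{theorem}

The support condition cannot be dropped, since without it the basic variety is empty (Remark \ref{R:support}). For shrunken $x$ we have $\delta(x)=0$, and we recover the dimension formula and the virtual dimension bound of \cite{He14}. In the critical strips, \eqref{E:main} sharpens that bound. Passing to the best chamber $v$ does not account for the whole difference: Remark \ref{R:example} gives well spaced elements for $GL_n$ with $\delta(x)=n-3$. For a single strip we obtain the following extension of Lim's formula to all ranks.

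\begin{cor}\label{T:onestrip}
Suppose that $R$ has rank at least two, that $R_x=\{\pm\gamma\}$, and that $|k_\beta(x)|>|\la\beta,\gamma^\vee\ra|$ for all roots $\beta\neq\pm\gamma$. Let $w=\bar x$, and let $v$ be the Weyl chamber of $x\ba$. If $b$ is basic and $X_x(b)\neq\emptyset$, then
\[
\dim X_x(b)=\tfrac12\bigl(\ell(x)+\min\{\ell(v^{-1}wv),\,\ell(v^{-1}s_\gamma ws_\gamma v)\}-\df(b)\bigr)-\delta(x),
\]
where $\delta(x)=1$ if $w\gamma=-\gamma$, and $\delta(x)=0$ otherwise.
\end{cor}

One would like to have such a formula for every $x$. However, \eqref{E:formula} already fails for one strip if the inequality in \eqref{E:spaced} is weakened to $\geq$ (Remark \ref{R:sharp}). Our second theorem says that no efficiently computable expression can replace it, unless $\mathrm{P}=\mathrm{NP}$.

\begin{defn}
An element $x=\pi^\lambda w$ is \emph{full} if $\supp(w)=S$, and \emph{additive} if $\ell(x)=\ell(\pi^\lambda)+\ell(w)$.
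\end{defn}

For regular $\lambda$ these are the conditions of \cite{Be}, read through the length formula in Section 3 of that paper. Such elements are shrunken and satisfy the hypotheses of Theorem \ref{T:main} (Lemma \ref{T:additive}). Theorem \ref{T:main} therefore contains the main theorem of \cite{Be}. For singular $\lambda$ the basic variety remains non-empty, but its dimension behaves very differently.

\begin{theorem}\label{T:hard}
The following problem is NP-complete. Given $n$, an integer $D$, and a reduced word for a full additive element $x$ for $GL_n$ with $\eta_G(x)=0$, decide whether $\dim X_x(1)\geq D$.
\end{theorem}

Both proofs begin with Proposition \ref{T:engine}, which turns the dimension into an extremal problem about chains of reflections in $W$. These chains are related to Deodhar's distinguished subexpressions \cite{Deo}, to the folded galleries of \cite{GHKR06} and \cite{MST}, and to the paths of \cite{SchDBG}. Unlike those galleries and paths, they are subject to no condition on a translation or weight. We solve the extremal problem for well spaced elements in Section \ref{S:parabolic}. In Section \ref{S:singular} we construct additive elements for which it encodes a maximum cut.

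\section{Several preliminary results}\label{S:prelim}

\subsection{Reduction to elements of minimal length}

We use two geometric facts, with the convention $\dim\emptyset=-\infty$. The first is the reduction method of Deligne and Lusztig, in the form of \cite[Corollary 2.5.3]{GH}.

\begin{prop}\label{T:DL}
Let $x\in\tW$, $s\in\tS$, and $b\in G(L)$. If $\ell(sxs)=\ell(x)$, then $\dim X_x(b)=\dim X_{sxs}(b)$. If $\ell(sxs)=\ell(x)-2$, then
\[
\dim X_x(b)=1+\max\{\dim X_{sx}(b),\ \dim X_{sxs}(b)\}.
\]
\end{prop}

The second is due to He and Nie \cite{HN} and He \cite[\S\S 2--4]{He14}. An element $y$ is \emph{straight} if $\ell(y^n)=n\ell(y)$ for all $n\geq 1$, or equivalently if $\ell(y)=\la2\rho,\nu_y\ra$.

\begin{theorem}[He, He-Nie]\label{T:HN}
By a sequence of conjugations by elements of $\tS$, none of which increases the length, any $x\in\tW$ can be brought to the form $uy$ with the following properties. There is a subset $K\subset\tS$ such that $W_K$ is finite and $u\in W_K$. The element $y$ is straight and of minimal length in $W_KyW_K$, and $yKy^{-1}=K$. The variety $X_{uy}(b)$ is non-empty exactly when $b$ is $\sigma$-conjugate to $y$, and its dimension is then $\ell(u)$.
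\end{theorem}

A straight element $y$ is conjugate to an element of length zero for a Levi subgroup \cite[\S 2]{He14}. Kottwitz's formula for the defect \cite[\S 1.9]{Kot} therefore gives
\begin{equation}\label{E:defect}
\df(y)=\rk(\bar y).
\end{equation}

\subsection{Ascending sequences of roots}

The next lemma goes back to Scherk \cite{Sche}.

\begin{lemma}\label{T:scherk}
Let $g\in W$ and $\beta\in R$. Exactly one of $V^g$ and $V^{s_\beta g}$ is contained in $\beta^\perp$, and it is a hyperplane in the other.
\end{lemma}

\begin{proof}
The two spaces have the same intersection with $\beta^\perp$. Their dimensions have opposite parities, since $\det g=(-1)^{\rk(g)}$.
\end{proof}

\begin{defn}
A sequence of roots $\gamma_1,\dots,\gamma_f$ \emph{ascends} from $r_0\in V$ to $r_f$ if the vectors $r_j=s_{\gamma_j}r_{j-1}$ satisfy $\la\gamma_j,r_{j-1}\ra<0$ for $1\leq j\leq f$.
\end{defn}

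Let $R'\subset R$ be a root system, and let $C$ and $C'$ be chambers of its hyperplane arrangement. A minimal gallery from $C$ to $C'$ gives an ordering $\beta_1,\dots,\beta_m$ of the roots in $R'$ which are negative on $C$ and positive on $C'$. The following is a form of Deodhar's expansion \cite{Deo}.

\begin{lemma}\label{T:hecke}
Suppose that $r\in V$ is orthogonal to no root of $R'$. Let $\gamma_1,\dots,\gamma_f$ run over the subsequences of $\beta_1,\dots,\beta_m$ which ascend from $r$. The resulting set of pairs $(f,\,s_{\gamma_1}\cdots s_{\gamma_f})$ does not depend on the minimal gallery.
\end{lemma}

\begin{proof}
Take $C$ as the base chamber of $R'$. The gallery is then a reduced word $z=s_1\cdots s_m$, and $\beta_i=-s_1\cdots s_{i-1}\alpha_{s_i}$. Choose $c$ in the Weyl group of $R'$ with $cr\in-C$. In the Hecke algebra with quadratic relation $T_s^2=\mathsf{q}T_s+1$, the product $T_{cy}T_s$ equals $T_{cys}$ if $\la y\alpha_s,r\ra<0$, and it equals $T_{cys}+\mathsf{q}T_{cy}$ otherwise. Expand $T_cT_{s_1}\cdots T_{s_m}$ from the left. The sets of positions at which the second summand can be chosen are exactly the ascending subsequences. Hence
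\[
T_cT_z=\sum \mathsf{q}^{f}\,T_{c\,s_{\gamma_1}\cdots s_{\gamma_f}z},
\]
and the left side does not depend on the reduced word.
\end{proof}

\section{Reduction to the finite Weyl group}\label{S:finite}

\subsection{Chains}

\begin{defn}
Let $w\in W$. A \emph{$w$-chain} $(r;\gamma_1,\dots,\gamma_f)$ consists of a vector $r\in V$ and a sequence of roots, its \emph{labels}, which ascends from $r$ to $wr$. Its \emph{residue} is $g=s_{\gamma_1}\cdots s_{\gamma_f}w$, and its \emph{value} is $f+\rk(g)$.
\end{defn}

We allow $f=0$, and $r$ may be singular or zero. For given labels, the requirement on $r$ is that it lie in $V^g$ and satisfy $f$ strict inequalities. We may therefore always take $r$ \emph{generic}, meaning that each root orthogonal to $r$ is orthogonal to $V^g$.

\begin{lemma}\label{T:insert}
Let $(r;\gamma_1,\dots,\gamma_f)$ be a $w$-chain with $r$ generic. Let $0\leq j\leq f$, and let $\beta$ be a root orthogonal to $r_j$. Then there is a $w$-chain of the same value with labels $\gamma_1,\dots,\gamma_j,\beta,\gamma_{j+1},\dots,\gamma_f$.
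\end{lemma}

\begin{proof}
The root $\beta'=s_{\gamma_1}\cdots s_{\gamma_j}\beta$ is orthogonal to $r$, and hence to $V^g$. The new labels have residue $s_{\beta'}g$. By Lemma \ref{T:scherk}, this element has rank $\rk(g)-1$ and fixes a vector $\xi$ with $\la\beta',\xi\ra<0$. Start the new chain at $r+\epsilon\xi$, for small $\epsilon>0$.
\end{proof}

A \emph{word} is a tuple $\bz=(s_1,\dots,s_n;\tau)$ with $s_i\in\tS$ and $\tau\in\Omega$. It need not be reduced. Its product is $z=s_1\cdots s_n\tau$, and its \emph{directions} are the roots
\[
\beta_i=-\bar s_1\cdots\bar s_{i-1}\alpha_{s_i}.
\]
Thus $\beta_i$ points the way in which the associated gallery crosses its $i$th wall. The set of directions of a reduced word for $x$ is $P_x$. A \emph{chain for $\bz$} is a $\bar z$-chain whose labels form a subsequence of $\beta_1,\dots,\beta_n$. Let $M(\bz)$ be the largest value of such a chain.

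\begin{lemma}\label{T:braid}
All reduced words for an element $x$ have the same value of $M$.
\end{lemma}

\begin{proof}
It suffices to compare two words which differ by one braid move. This move reverses a segment of the directions, and the segment lists the positive roots of a rank two system $R'$ in angular order. Among the chains of largest value for the first word, choose one with as many labels as possible, and take $r$ generic. If at most one label lies in the segment, then it is also a chain for the second word.

Otherwise, let $\beta_i$ and $\beta_j$ with $i<j$ be consecutive labels in the segment, and let $r'$ be the vector of the chain between them. Then $\la\beta_i,r'\ra>0>\la\beta_j,r'\ra$. A root of $R'$ orthogonal to $r'$ must therefore be $\pm\beta_l$ with $i<l<j$. Lemma \ref{T:insert} would allow us to add $\beta_l$ to the labels, so there is no such root. The vector with which the chain enters the segment is conjugate to $r'$ under the Weyl group of $R'$, so it too is orthogonal to no root of $R'$. Lemma \ref{T:hecke} now provides a chain for the second word with the same number of labels and the same residue.
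\end{proof}

We write $M(x)$ for this common value. We also attach to a word the cone
\[
Z(\bz)=\{\xi\in V^{\bar z}\mid \la\beta_i,\xi\ra\geq0\text{ for all }i\},
\]
and we let $\nu(\bz)$ be the orthogonal projection of $zp-p$ onto the span of $Z(\bz)$. This vector does not depend on $p\in V$. For a reduced word we write $Z(x)$ and $\nu(x)$. The cone $Z(x)$ records the parabolic subgroups for which $x\ba$ is a $P$-alcove in the sense of \cite{GHKR10}.

\begin{lemma}\label{T:cone}
\begin{enumerate}
\item The labels of any chain for $\bz$ are orthogonal to $Z(\bz)$.
\item We have $Z(x)=0$ if and only if $\supp(v^{-1}\bar xv)=S$ for all $v\in\LP(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $r_j-r_{j-1}$ is a positive multiple of $\gamma_j$. The sum of these differences is $\bar zr-r$, which is orthogonal to any $\xi\in Z(\bz)$. As $\la\gamma_j,\xi\ra\geq0$ for all $j$, these pairings all vanish.

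(2) If $v^{-1}\bar xv$ does not have full support, then it fixes a fundamental coweight $\omega$, and $v\omega\in Z(x)$. Conversely, let $0\neq\xi\in Z(x)$ and $v_0\in\LP(x)$. For small $\epsilon>0$, the chamber $v$ of $\xi+\epsilon v_0\rho^\vee$ lies in $\LP(x)$, and $v^{-1}\bar xv$ fixes the non-zero dominant vector $v^{-1}\xi$.
\end{proof}

\subsection{Compatibility with the reduction method}

\begin{lemma}\label{T:rotate}
Let $\bz'=(s_2,\dots,s_n,\tau s_1\tau^{-1};\tau)$ be the rotation of $\bz$. Then $M(\bz')=M(\bz)$, $Z(\bz')=\bar s_1Z(\bz)$, and $\nu(\bz')=\bar s_1\nu(\bz)$.
\end{lemma}

\begin{proof}
The product of $\bz'$ is $s_1zs_1$. After conjugation by $\bar s_1$, its finite part is $w=\bar z$ and its directions are $\beta_2,\dots,\beta_n,w\beta_1$. This gives the claims about $Z$ and $\nu$. Chains which do not use $\beta_1$ correspond to chains which do not use $w\beta_1$. A chain $(r;\beta_1,\gamma_2,\dots,\gamma_f)$ corresponds to $(s_{\beta_1}r;\gamma_2,\dots,\gamma_f,w\beta_1)$, and the two residues are conjugate.
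\end{proof}

Let $\bu=(s_1,\dots,s_n;\tau)$ have finite part $w$. Write $\bu s$ and $\bu ss$ for the words obtained by inserting one or two copies of $s\in\tS$ after $s_n$. The word $\bu s$ has one additional direction $\alpha$ and finite part $s_\alpha w$. The word $\bu ss$ has the additional directions $\alpha,-\alpha$ and finite part $w$. Therefore
\begin{equation}\label{E:cones}
Z(\bu ss)=Z(\bu)\cap\alpha^\perp=Z(\bu s)\cap\alpha^\perp.
\end{equation}
The comparison of the two cones in part (2) below plays the same role as the comparison of $P$-alcoves in \cite{GHN}.

\begin{prop}\label{T:recursion}
\begin{enumerate}
\item We have $M(\bu ss)=\max\{M(\bu),\,M(\bu s)+1\}$.
\item The maximum is attained by one of the words $\bu$, $\bu s$ whose cone equals $Z(\bu ss)$.
\end{enumerate}
\end{prop}

\begin{proof}
We will use the following remark several times. Suppose that $\gamma_1,\dots,\gamma_f$ ascends from $r$ to a vector orthogonal to $\alpha$. Then it forms a $w$-chain if and only if it forms an $s_\alpha w$-chain. The two residues differ by the reflection in $\alpha'=s_{\gamma_1}\cdots s_{\gamma_f}\alpha$.

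(1) The chains for $\bu ss$ which use neither of the last two directions are the chains for $\bu$. Deleting the last label of any other chain gives a chain for $\bu s$ with the same residue. It remains to show that $M(\bu ss)\geq M(\bu s)+1$.

Let $(r;\gamma_1,\dots,\gamma_f)$ be a chain for $\bu s$ with residue $g$. If it uses the last direction $\alpha$, append $-\alpha$. If it does not, and $\la\alpha,r_f\ra\neq0$, append whichever of $\pm\alpha$ is negative on $r_f$. In both cases we obtain a chain for $\bu ss$ with residue $g$. If $\la\alpha,r_f\ra=0$, then the same labels form a chain for $\bu ss$ with residue $g'=s_{\alpha'}g$, and we are done if $\rk(g')=\rk(g)+1$. Otherwise Lemma \ref{T:scherk} gives $\xi\in V^{g'}$ with $\la\alpha',\xi\ra<0$. For small $\epsilon>0$, the chain $(r+\epsilon\xi;\gamma_1,\dots,\gamma_f,\alpha,-\alpha)$ then has value $f+2+\rk(g)-1$.

(2) If both cones lie in $\alpha^\perp$, the claim follows from \eqref{E:cones}. Otherwise, call the two words $\bz$ and $\bz'$, in such a way that some $\xi\in Z(\bz)$ has $\la\alpha,\xi\ra\neq0$. Lemma \ref{T:scherk} shows that $Z(\bz')\subset\alpha^\perp$, so $Z(\bz')=Z(\bu ss)$. It suffices to prove that $M(\bz')\geq M(\bz)+1$.

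Take a chain for $\bz$ with residue $g$. By Lemma \ref{T:cone} its labels are orthogonal to $\xi$. They are therefore taken from the first $n$ directions, and $g$ fixes $\xi$. Adding a multiple of $\xi$ to $r$ does not affect the inequalities, so we may assume that $r_f\perp\alpha$. We then have a chain for $\bz'$ with residue $s_{\alpha'}g$. Since $\la\alpha',\xi\ra=\la\alpha,\xi\ra\neq0$, Lemma \ref{T:scherk} gives $\rk(s_{\alpha'}g)=\rk(g)+1$.
\end{proof}

\begin{prop}\label{T:engine}
For all $x\in\tW$ and $b\in G(L)$,
\begin{equation}\label{E:engine}
\dim X_x(b)\leq\tfrac12\bigl(\ell(x)+M(x)-\df(b)\bigr)-\la\rho,\nu_b\ra.
\end{equation}
There is a class $b$ with $\eta_G(b)=\eta_G(x)$ and $\nu_b\in W\nu(x)$. For this class, $X_x(b)$ is non-empty and \eqref{E:engine} is an equality. If $Z(x)=0$, then this class is basic.
\end{prop}

\begin{proof}
We use induction on $\ell(x)$. If $\ell(sxs)=\ell(x)$ and $sxs\neq x$, then $s$ is a left or right descent of $x$ \cite[Lemma 1.6.4]{DL}. The elements $x$ and $sxs$ then have reduced words which differ by a rotation. By Proposition \ref{T:DL} and Lemma \ref{T:rotate}, the statements for $x$ and $sxs$ are equivalent. Theorem \ref{T:HN} thus leaves two cases.

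\smallskip
\textit{Case (1): $\ell(sxs)=\ell(x)-2$ for some $s\in\tS$.}
Let $\bu=(s_1,\dots,s_n;\tau)$ be a reduced word for $sxs$, and put $s'=\tau s\tau^{-1}$. Then $\bu s'$ is a reduced word for $sx$, and $\bu s's'$ is the rotation of a reduced word for $x$. Inequality \eqref{E:engine} follows from Proposition \ref{T:DL}, Proposition \ref{T:recursion}(1), and induction.

Let $x'\in\{sxs,sx\}$ be the element selected by Proposition \ref{T:recursion}(2). The products of $\bu$ and $\bu s'$ differ by a reflection in a wall normal to $\alpha$, and $\alpha\perp Z(x')$. Hence $\nu(x')=\nu(\bu s's')=\bar s\nu(x)$. The class which gives equality for $x'$ therefore has the required invariants, and it gives equality for $x$.

\smallskip
\textit{Case (2): $x=uy$ as in Theorem \ref{T:HN}.}
Choose $N\geq 1$ such that $y^N$ commutes with $W_K$ and acts as a translation, say by $N\xi$. Then $\xi$ is fixed by the finite parts of $y$ and of all elements of $W_K$, and $\xi\in W\nu_y$. Concatenate reduced words for $u$ and $y$. The directions coming from $u$ are orthogonal to $\xi$. Those coming from $y$ are positive on $\xi$, because the gallery of $y$ begins a minimal gallery from $\ba$ to $\ba+N\xi$. Thus $\xi\in Z(x)$. Some power of $x$ equals the same power of $y$, so the projection of $xp-p$ onto $V^{\bar x}$ is $\xi$. It follows that $\nu(x)=\xi$.

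By Lemma \ref{T:cone}, all $f$ labels of a chain come from $u$. Its residue is the finite part of $u'y$, where $u'$ is a subword of $u$ with $\ell(u)-f$ letters. Its value is therefore at most $\ell(u)+\rk(\bar y)$. To attain this bound, note that the roots $\alpha_s$ for $s\in K$ are linearly independent and are permuted by $\bar y$. The vector $r$ in their span with all $\la\alpha_s,r\ra=1$ is thus fixed by $\bar y$. The full sequence of directions of $u$ ascends from $r$ to $\bar ur=\bar xr$, with residue $\bar y$.

By \eqref{E:defect} we conclude that $M(x)=\ell(u)+\df(y)$. For $b=y$ the right side of \eqref{E:engine} is therefore $\ell(u)$, and Theorem \ref{T:HN} finishes the proof.
\end{proof}

\begin{remark}\label{R:support}
The same induction shows that if $X_x(b)\neq\emptyset$, then some $W$-conjugate of $\nu_b$ projects to $\nu(x)$ on the span of $Z(x)$. For basic $b$ this forces $\nu(x)=0$. If $p$ is the barycenter of $\ba$, then $xp-p$ is a combination of all the roots in $P_x$ with positive coefficients. Hence $\nu(x)=0$ if and only if $Z(x)\perp P_x$, which is a form of the criterion of \cite{GHN}. If $R_x$ is closed and $\ell(x)>0$, then $P_x=P(\lambda)$ for some $\lambda\neq 0$ (see Section \ref{S:normal}), and this set spans $V$ because $R$ is irreducible. The criterion then reads $Z(x)=0$. By Lemma \ref{T:cone}, this is the support condition of Theorem \ref{T:main}.
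\end{remark}

\section{Chains with labels in a nilradical}\label{S:parabolic}

\subsection{An upper bound}\label{S:upper}

Fix $\lambda\in V$ and $w\in W$, and put $P=P(\lambda)$. We first enlarge $P$ until the roots left over form a $w$-stable set. This is the procedure underlying partial conjugation; see \cite{Bed} and \cite{He07}. For a root $\beta$, consider the periodic sequence
\[
\la\beta,\lambda\ra,\quad \la w\beta,\lambda\ra,\quad \la w^2\beta,\lambda\ra,\quad\dots.
\]
Let $R_0$ be the set of roots for which it vanishes identically, and let $Q\supset P$ be the set of roots for which its first non-zero term is positive. Put $\lambda'=\sum_i\epsilon^iw^{-i}\lambda$, where $i$ runs over one period and $\epsilon>0$ is small. Then $Q=P(\lambda')$ and $R_0=R\cap\lambda'^\perp$. Let $V_0$ be the span of $R_0$, and $W_0$ its Weyl group. The element $w$ stabilizes $R_0$, and $W_0$ stabilizes $Q$. Define
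\[
\Theta=\{\beta\in Q\mid w\beta\in-Q\}.
\]
Equivalently, $\Theta$ consists of the $\beta\in P$ such that the first of $w\beta,w^2\beta,\dots$ which lies in $\pm P$ lies in $-P$.

Each positive system of $R_0$ is stabilized by a unique $w_1\in W_0w$, and these elements are all conjugate under $W_0$. We may therefore define
\[
d=\dim V_0^{w_1}-\dim V_0^{w}.
\]
Suppose that $g\in W_0$, and that $wg^{-1}$ has $j$ inversions on some positive system of $R_0$. Then $w_1=ywg^{-1}$, where $y$ is a product of $j$ reflections. Hence
\begin{equation}\label{E:dbound}
j+\rk(g)\geq d.
\end{equation}

\begin{prop}\label{T:upper}
Suppose that $R_0=\emptyset$ or that $\Theta$ spans $V$. Then every $w$-chain with labels in $Q$ has value at most $|\Theta|-d$.
\end{prop}

\begin{proof}
The numbers $\la r_j,\lambda'\ra$ increase strictly along such a chain, so it has fewer than $|W|$ labels. Among the chains of largest value, choose one with as many labels as possible, and take $r$ generic. Call it $(r;\gamma_1,\dots,\gamma_f)$, and let $g$ be its residue.

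\smallskip
\textit{Step 1: Passing to regular vectors.}
Let $\Sigma_j$ be the set of roots orthogonal to $r_j$. By Lemma \ref{T:insert} and our choice, $\Sigma_j\subset R_0$. If $\beta\in\Sigma_{j-1}$, then $s_{\gamma_j}\beta\in\Sigma_j$. So $\beta-s_{\gamma_j}\beta$ is a multiple of $\gamma_j$ which is orthogonal to $\lambda'$, and it must vanish. Thus all the $\Sigma_j$ are equal to a single set $\Sigma$, which is orthogonal to every label. Let $U$ be its span, and put $e=\dim U$. Since $g$ fixes $r$, it lies in the Weyl group of $\Sigma$, so $\rk(g)\leq e$. The element
\[
w'=wg^{-1}=s_{\gamma_f}\cdots s_{\gamma_1}
\]
is trivial on $U$ and agrees with $w$ on $U^\perp$.

Add the same large generic vector of $U$ to all of the $r_j$. The labels still ascend from $r_0$ to $r_f$, and $r_f=w'r_0$. All $r_j$ are now regular, and a root outside $U^\perp$ has the same sign on all of them.

\smallskip
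\textit{Step 2: Counting sign changes.}
Put $h(\beta)=1$ for $\beta\in Q$, and $h(\beta)=-1$ for all other roots. For regular vectors $r'$ and $r''$, let $H(r',r'')$ be the sum of $h(\beta)$ over the roots with $\la\beta,r'\ra<0<\la\beta,r''\ra$. Since $h(\beta)+h(-\beta)\leq0$ for every root, we have
\[
H(r_0,r_f)\geq\sum_{j=1}^f H(r_{j-1},r_j).
\]
The roots counted by $H(r_{j-1},r_j)$ are permuted by the involution $\beta\mapsto-s_{\gamma_j}\beta$, whose only fixed point among them is $\gamma_j$. The two members of any other orbit add up to a positive multiple of $\gamma_j$, so at least one of them is in $Q$. Hence $H(r_{j-1},r_j)\geq1$, and $f\leq H(r_0,w'r_0)$.

Put $\Pi=P(r_0)$ and $Q'=Q\cap U^\perp$. The contribution to $H(r_0,w'r_0)$ of the roots outside $R_0$ is
\[
|Q'\cap w'\Pi|-|Q'\cap\Pi|\leq|w'^{-1}Q'\setminus Q'|=|Q'\setminus w'^{-1}Q'|=|\Theta\cap U^\perp|.
\]
The contribution of $R_0$ is minus the number of inversions of $w'$ on $\Pi\cap R_0$, which is at most $e-d$ by \eqref{E:dbound}. Altogether,
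\[
f+\rk(g)\leq|\Theta\cap U^\perp|-d+2e.
\]

\textit{Step 3: The unused roots.}
It remains to show that $|\Theta\setminus U^\perp|\geq2e$. We may assume that $e>0$, so that $\Theta$ spans $V$. The projection of $\Theta$ to $U$ then spans $U$, and it suffices to show that this projection is stable under $-1$. Since $w'\in W_0w$, we have $\Theta=\{\beta\in Q\mid w'\beta\in-Q\}$. For $\beta\in\Theta$, the $w'$-orbit of $-\beta$ meets both $Q$ and $-Q$, so it meets $\Theta$. The projection to $U$ is constant on this orbit, which proves the claim.
\end{proof}

\subsection{A normal form for the finite part}\label{S:normal}

Now let $x\in\tW$ have finite part $w$, and suppose that $R_x$ is closed. By \eqref{E:shi}, the set $P_x\cup R_x$ is closed as well. It is therefore a parabolic set of roots, and $P_x=P(\lambda)$ for some $\lambda\in V$. We apply the notation of Section \ref{S:upper} to $\lambda$ and $w$. The next proof uses the familiar fact that superbasic elements occur only in type $A$; compare \cite{HN}.

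\begin{lemma}\label{T:normal}
There are subsets $K\subset J\subset S$ with $|K|=d$, and an element $a\in W$ permuting the simple roots of $J$, with the following property. For every Coxeter element $c$ of $W_K$, there is a $v\in W$ such that
\[
Q\subset vR^+,\qquad R_0=vR_J,\qquad \Theta=v\Inv(a),\qquad v^{-1}wv=ca.
\]
Here $R_J$ is the root system of $W_J$.
\end{lemma}

\begin{proof}
Choose a generic $\zeta\in V_0^w$, and put $R_1=R_0\cap\zeta^\perp$. Then $w$ stabilizes $R_1$ and fixes no non-zero vector in its span. Since $R_1\subset R_x$, the element $x$ stabilizes the alcove containing $\ba$ of the affine arrangement of $R_1$. So $w$ permutes the extended simple roots attached to this alcove.

Let $R_2$ be a component of $R_1$, and let $m\geq1$ be minimal with $w^mR_2=R_2$. Then $w^m$ fixes no non-zero vector in the span of $R_2$. Each of its orbits on the extended simple roots of $R_2$ therefore sums to zero. Proper subsets of these roots are linearly independent, so there is only one orbit. This forces $R_2$ to be of type $A$, with $w^m$ rotating the affine diagram transitively. Consequently $w^m$ acts on $R_2$ as a Coxeter element for a suitable simple system $\Delta$. We use $\Delta,w\Delta,\dots,w^{m-1}\Delta$ as simple systems for the components in the orbit of $R_2$.

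Do this for each orbit of components. Let $c_0$ be the product of the resulting Coxeter elements, one for each orbit. Extend the chosen positive system of $R_1$ to a positive system $R_0^+$ by adding the roots which are positive on $\zeta$. Then $w_1=c_0^{-1}w$ stabilizes $R_0^+$, and $w_1^m$ is trivial on $R_2$. On the span of $R_1$ the fixed space of $w_1$ thus has dimension $\sum|\Delta|$, summed over the orbits, and on the orthogonal complement $w_1=w$. Hence $d=\sum|\Delta|$.

Define $v$ by $vR^+=Q\cup R_0^+$. Put $a=v^{-1}w_1v$, and let $K$ correspond to the union of the sets $v^{-1}\Delta$. This proves the lemma for $c=v^{-1}c_0v$. Any other Coxeter element of $W_K$ is conjugate to this one in $W_K$. An element of the Weyl group of $R_2$ extends diagonally over the orbit of $R_2$ to an element of $W_0$ which commutes with $w_1$. The conjugation can therefore be carried out by some $u\in W_J$ commuting with $a$, and we replace $v$ by $vu$.
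\end{proof}

\begin{lemma}\label{T:invariants}
We have $\ell_\eta(x)=|\Theta|+d$ and $\delta(x)=d$. Under the hypotheses of Theorem \ref{T:main}, we also have $\supp(a)=S$, so that $\Theta$ spans $V$.
\end{lemma}

\begin{proof}
Consider the inversions of $w$ on any positive system containing $P_x$. At least $d$ of them lie in $R_0\subset R_x$, by \eqref{E:dbound}. For $\beta\in\Theta$, follow the $w$-orbit from $\beta$ to its next element in $\pm P_x$. That element is negative, so we pass an inversion on the way. Different $\beta$ give different inversions, and none of them lies in $R_0$. Thus $\ell_\eta(x)\geq|\Theta|+d$ and $\delta(x)\geq d$. For $v$ as in Lemma \ref{T:normal}, the inversions are the elements of $\Theta\subset P_x$ together with $\ell(c)=d$ roots of $R_0$. So equality holds in both cases.

Under the hypotheses of the theorem, $ca$ has full support and $J\neq S$. Hence $\supp(a)$ contains the non-empty set $S\setminus J$. If $\supp(a)\neq S$, then some $s\in J\setminus\supp(a)$ is adjacent to $\supp(a)$ in the Dynkin diagram. The root $a\alpha_s$ is simple and involves $\alpha_s$, so $a\alpha_s=\alpha_s$. Since $-\alpha_s$ is dominant for $W_{\supp(a)}$, its stabilizer in that group is generated by simple reflections commuting with $s$. This contradicts the choice of $s$.
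\end{proof}

\subsection{Realizing the bound}

The spacing condition is used only in the following lemma. It guarantees a special vertex between $\ba$ and $y\ba$ in a prescribed position. For shrunken elements, this is the vertex underlying the factorization used in \cite[\S 11]{He14}.

\begin{lemma}\label{T:realize}
Let $a\in W$ and $K\subset\supp(a)$. There is a Coxeter element $c$ of $W_K$ with the following property. Suppose that $y\in\tW$ is well spaced, that $v\in\LP(y)$, and that $v\Inv(a)\subset P_y$. Then the directions of any reduced word for $y$ have a subsequence of length $\ell(a)-|K|$ which ascends from $v(ca)^{-1}\rho^\vee$ to $v\rho^\vee$.
\end{lemma}

\begin{proof}
Fix a reduced word $a^{-1}=t_1\cdots t_m$. The roots $\theta_i=t_1\cdots t_{i-1}\alpha_{t_i}$ enumerate $\Inv(a)$. Mark the last occurrence of each letter of $K$. Let $c_i$ be the product of the marked letters among $t_1,\dots,t_i$, and put
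\[
c=c_m,\qquad r_i=t_1\cdots t_i\,c_i^{-1}\rho^\vee.
\]
If $i$ is marked, then $r_i=r_{i-1}$. If not, then $r_i=s_{\theta_i}r_{i-1}$ and
\[
\la\theta_i,r_i\ra=-\la c_{i-1}\alpha_{t_i},\rho^\vee\ra<0,
\]
because $t_i$ does not occur in $c_{i-1}$. The unmarked $\theta_i$, in order of decreasing $i$, therefore ascend from $(ca)^{-1}\rho^\vee$ to $\rho^\vee$.

For the rest of the proof, positivity, simplicity, and height refer to $vR^+$, and $C$ is the corresponding chamber. The set $R_y$ is a standard parabolic subsystem. Let $u$ be the longest element of its Weyl group. Fix $p\in\ba$, and define $o\in V$ by $\la\alpha,o\ra=\lfloor\la\alpha,yp\ra\rfloor$ for all simple roots $\alpha$. Then $o$ is a special vertex, and
\[
0<\la\beta,yp-o\ra<\operatorname{ht}(\beta)\qquad\text{for all positive }\beta.
\]
In particular $yp-o\in C$. We claim that $p-o\in-uC$, which means that $\la u\alpha,p-o\ra<0$ for all simple $\alpha$. If $\alpha\in R_y$, this holds because $u\alpha$ is negative and $k_{u\alpha}(y)=0$. If $\alpha\notin R_y$, then $\beta=u\alpha$ lies in $P_y$, and
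\[
\operatorname{ht}(\beta)=1-\sum_{0<\gamma\in R_y}\la\alpha,\gamma^\vee\ra=1+\sum_{0<\gamma\in R_y}|\la\beta,\gamma^\vee\ra|\leq k_\beta(y)
\]
by \eqref{E:spaced}. Hence $\lfloor\la\beta,p-o\ra\rfloor=\lfloor\la\beta,yp-o\ra\rfloor-k_\beta(y)<0$, as claimed.

The walls through $o$ which separate $\ba$ from $y\ba$ are thus exactly those normal to the roots in $P_y$. A reduced word for $y$ crosses them in the order of some minimal gallery of chambers from $-uC$ to $C$. Since $v\Inv(a)\subset P_y$, there is also a minimal gallery between these chambers whose last directions are $v\theta_m,\dots,v\theta_1$. That gallery has the required subsequence, and Lemma \ref{T:hecke} transfers it to the given one.
\end{proof}

\section{Additive elements with singular translation part}\label{S:singular}

\subsection{Non-emptiness}

Since $k_\beta(\pi^\lambda w)=\la\beta,\lambda\ra+k_\beta(w)$, the element $\pi^\lambda w$ is additive exactly when $\la\beta,\lambda\ra\geq0$ for all $\beta\in P_w$. In that case $P_{\pi^\lambda w}=P(\lambda)\cup P_w$.

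\begin{lemma}\label{T:additive}
If $x=\pi^\lambda w$ is full and additive, then $Z(x)=0$. If in addition $\lambda$ is regular, then $x$ is shrunken.
\end{lemma}

\begin{proof}
Let $\xi\in Z(x)$. The roots in $P_w$ are non-negative on $\xi$, and their sum $w\rho-\rho$ is orthogonal to $\xi$. So each of them is orthogonal to $\xi$. They span $V$ because $w$ has full support, and thus $\xi=0$. The second claim follows from $P(\lambda)\subset P_x$.
\end{proof}

\subsection{Elements attached to planar configurations}\label{S:config}

Let $G=GL_{3N}$, with roots $e_i-e_j$ and $W$ the symmetric group. Divide $\{1,\dots,3N\}$ into consecutive blocks $E_1,E_2,E_3$ of size $N$.

A \emph{configuration} is a family of points $(\mathsf{a}_i,\mathsf{b}_i)\in\R^2$, indexed by $i\in E_2$, together with $m$ disjoint \emph{triples} $\{i-2,i-1,i\}\subset E_2$. We require that the abscissae be distinct, that the ordinates be distinct, and that each triple satisfy
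\[
\mathsf{a}_i<\mathsf{a}_{i-2}<\mathsf{a}_{i-1},\qquad \mathsf{b}_i<\mathsf{b}_{i-1}<\mathsf{b}_{i-2}.
\]
Read from left to right, the ordinates of a triple thus form the pattern $132$. Two points are \emph{discordant} if the line through them has negative slope. We will use the following elementary fact:
\begin{itemize}
\item[($*$)] If two points are not discordant, then exchanging their ordinates increases the number of discordant pairs by $1+2j$, where $j$ is the number of points inside the rectangle which they span.
\end{itemize}

Given a configuration, let $u$ be the permutation $i\mapsto i-N$ modulo $3N$, and write $s_j$ for the transposition $(j\ \ j+1)$. Put
\[
w=u\prod s_{N+i-1}s_{N+i-2},
\]
where the product is over the triples $\{i-2,i-1,i\}$. Then $w$ maps $E_3\to E_2\to E_1\to E_3$. It has length $\ell(u)+2m$, and it has full support because $u$ does. Define $\lambda\in\mathbb{Z}^{3N}$ as follows. It vanishes on $E_2$. On $E_1$ it takes the values $-N,-2N,\dots,-N^2$, placed so that the numbers $\lambda_{w(i)}$ for $i\in E_2$ are ordered like the $\mathsf{a}_i$. On $E_3$ it takes the values $N,2N,\dots,N^2$, placed so that the numbers $\lambda_{w^{-1}(i)}$ are ordered like the $\mathsf{b}_i$. Put $x=\pi^\lambda w$, and note that $\eta_G(x)=0$.

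The directions of $u$ are the roots $e_j-e_i$ with $j\in E_3$ and $i\notin E_3$, and these lie in $P(\lambda)$. The remaining $2m$ directions of $w$, which we call \emph{special}, are
\[
e_i-e_{i-1},\quad e_i-e_{i-2}\qquad\text{(in this order, for each triple).}
\]
They are orthogonal to $\lambda$. Thus $x$ is full and additive. It has a reduced word which begins with a reduced word for $\pi^\lambda$, and whose directions lie in $P(\lambda)$ except for the special ones at the end.

For a set $F$ of special directions, let $t_F$ be the product of their reflections, in order. Let $\dis(F)$ be the number of discordant pairs among the points $(\mathsf{a}_i,\mathsf{b}_{t_F^{-1}(i)})$. The pattern of a triple becomes
\[
132,\qquad 231,\qquad 312,\qquad 213,
\]
according as $F$ contains neither, only the first, only the second, or both of its special directions. Call $F$ a \emph{transversal} if it contains exactly one direction from each triple.

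\begin{prop}\label{T:config}
Let $n_0$ be the number of $\beta\in P(\lambda)$ with $w\beta\in-P(\lambda)$. Then
\[
M(x)=n_0+m+\max_{F\text{ transversal}}\dis(F).
\]
\end{prop}

\begin{proof}
For any $F$, put $w_F=t_Fw$, and apply Section \ref{S:upper} to $\lambda$ and $w_F$. Here $R_0=\emptyset$ and $d=0$, because $w_F$ maps $E_2$ to $E_1$, on which $\lambda$ is injective. If a root $\beta$ is not supported on $E_3$, then $\la w_F\beta,\lambda\ra=\la w\beta,\lambda\ra\neq0$. These roots contribute $n_0$ elements to $\Theta$. The other roots have the form $\beta=w_F^{-1}(e_i-e_j)$ with $i,j\in E_2$. Such a root lies in $\Theta$ exactly when $\mathsf{b}_{t_F^{-1}(i)}>\mathsf{b}_{t_F^{-1}(j)}$ and $\mathsf{a}_i<\mathsf{a}_j$. Hence
\[
|\Theta|=n_0+\dis(F).
\]

Consider a chain for our reduced word, and let $F$ be its set of special labels. Deleting these leaves a $w_F$-chain with labels in $P(\lambda)$ and the same residue. By Proposition \ref{T:upper}, the value of the original chain is at most $n_0+|F|+\dis(F)$. Each of the patterns $132$ and $213$ can be changed into $231$ by one exchange as in ($*$). This increases $\dis(F)$ by at least one and decreases $|F|$ by at most one. The maximum of $|F|+\dis(F)$ is therefore attained at a transversal, which proves one inequality.

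Conversely, let $F$ be a transversal, and define $v$ by $vR^+=Q$. The element $\pi^\lambda$ is well spaced, since the left side of \eqref{E:spaced} is at least $N$ and the right side is at most $N-1$. Apply Lemma \ref{T:realize} with $y=\pi^\lambda$, $a=v^{-1}w_Fv$, and $K=\emptyset$. We obtain $|\Theta|$ directions of $\pi^\lambda$ which ascend from $r=w_F^{-1}v\rho^\vee$ to $v\rho^\vee$. Each $\beta\in F$ has $\la\beta,\lambda\ra=0$ and $\la w_F\beta,\lambda\ra<0$, because $\mathsf{a}_i$ is the smallest abscissa in its triple. So $\beta\in-Q$. The elements of $F$ are mutually orthogonal, and hence they ascend from $v\rho^\vee$ to $t_F^{-1}v\rho^\vee=wr$. Together these labels form a chain of value $|\Theta|+m$.
\end{proof}

\section{Proofs of the main theorems}\label{S:proofs}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem \ref{T:main}]
We use the notation of Section \ref{S:normal}. By Lemma \ref{T:invariants} the set $\Theta$ spans $V$, so Proposition \ref{T:upper} gives
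\[
M(x)\leq|\Theta|-d=\ell_\eta(x)-2\delta(x).
\]
Inequality \eqref{E:main} now follows from Proposition \ref{T:engine}.

Suppose that $x$ is well spaced. Take $a$ and $K$ from Lemma \ref{T:normal}. Since $\supp(a)=S$, Lemma \ref{T:realize} supplies a Coxeter element $c$ of $W_K$. For this $c$, Lemma \ref{T:normal} supplies $v\in\LP(x)$ with $v^{-1}wv=ca$ and $v\Inv(a)=\Theta\subset P_x$. By Lemma \ref{T:realize}, the directions of $x$ have a subsequence of length $|\Theta|-d$ which ascends from $w^{-1}v\rho^\vee$ to $v\rho^\vee$. This is a $w$-chain, so $M(x)=\ell_\eta(x)-2\delta(x)$. Finally, $Z(x)=0$ by Lemma \ref{T:cone}. Proposition \ref{T:engine} therefore gives non-emptiness and \eqref{E:formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{T:onestrip}]
The element $x$ is well spaced and has positive length. It satisfies the support condition by Remark \ref{R:support}. We have $\LP(x)=\{v,s_\gamma v\}$. The set $R_0$ is empty unless $w\gamma=\pm\gamma$. Hence $d=1$ if $w\gamma=-\gamma$, and $d=0$ otherwise.
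\end{proof}

\begin{remark}\label{R:example}
For $GL_n$ with $n\geq4$, let $x=\pi^\lambda w$ with
\[
\lambda=(2n,1,0,\dots,0,-2n-1),\qquad w=(1\ \ n)(2\ \ 3\ \cdots\ n-1).
\]
Then $x$ is well spaced, $Z(x)=0$, and $R_x=R_0$ consists of the roots supported on $\{2,\dots,n-1\}$. We find $|\Theta|=2n-3$ and $d=n-3$. So $\ell_\eta(x)=3n-6$, whereas $\dim X_x(1)=\frac12(\ell(x)+n)$.
\end{remark}

\begin{remark}\label{R:sharp}
Let $x$ be the element for $GL_9$ attached to the configuration which consists of a single triple. Then $R_x=\{\pm(e_4-e_5)\}$. Condition \eqref{E:spaced} holds except at the two special directions and their negatives, where both sides equal $1$. Proposition \ref{T:config} gives $M(x)=n_0+3$.

On the other hand, compute $\Theta$ for $P_x$ and $w$. It contains the $n_0$ roots counted in Proposition \ref{T:config}. It contains $\beta$ and $-w^{-1}\beta$ for each special direction $\beta$, and its only other element is $w^{-1}(e_4-e_5)$. Since $R_0=\emptyset$, we get $\ell_\eta(x)-2\delta(x)=n_0+5$. Thus $\dim X_x(1)$ is one less than the right side of \eqref{E:formula}.
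\end{remark}

\subsection{Hardness}

Two intervals with distinct endpoints \emph{overlap} if they meet and neither contains the other. We use the following theorem of Masuda, Nakajima, Kashiwabara, and Fujisawa \cite{MNKF}. Suppose that the vertices of a graph have prescribed positions on a line, and that each edge is to be drawn on one side of the line. Then it is NP-hard to decide whether this can be done with at most a given number of crossings.

Regard the edges as intervals, and separate shared endpoints without creating new overlaps. Two edges on the same side must cross exactly when they overlap. It is therefore NP-hard to decide whether the overlap graph of a family of intervals has a cut of at least a given size. We may assume that all degrees in this graph are even. Indeed, replacing each interval by two nested and nearly equal ones doubles the degrees. It multiplies the maximum cut by four, since the two copies may always be put on the same side.

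\begin{proof}[Proof of Theorem \ref{T:hard}]
For the elements in question, Lemma \ref{T:additive} and Proposition \ref{T:engine} give
\[
\dim X_x(1)=\tfrac12\bigl(\ell(x)+M(x)\bigr).
\]
Whether a given subsequence of the directions is the sequence of labels of a chain is a linear programming problem. So our problem lies in NP.

Let $[l_j,r_j]$, for $1\leq j\leq m$, be intervals whose endpoints are $1,\dots,2m$ and whose degrees $d_j$ in the overlap graph are even. Note that $d_j\leq r_j-l_j-1$. We build a configuration with one triple for each $j$, having
\[
\text{abscissae}\quad l_j<r_j<r_j+\tfrac12\qquad\text{and ordinates}\quad -r_j<l_j<r_j.
\]
For each $j$ we add $n_j=r_j-l_j-1-d_j/2$ further points, with abscissae in $(r_j,r_j+\frac12)$ and ordinates in $(-1,0)$. There are $O(m^2)$ points in all. A transversal $F$ puts each triple into one of two states:
\begin{align*}
231:&\qquad (l_j,l_j),\quad (r_j,r_j),\quad (r_j+\tfrac12,-r_j),\\
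312:&\qquad (l_j,r_j),\quad (r_j,-r_j),\quad (r_j+\tfrac12,l_j).
\end{align*}
Transversals thus correspond to cuts of the overlap graph.

We compute the change in $\dis(F)$ when triple $j$ passes from $231$ to $321$ and then to $312$. By ($*$), the second step loses $1+2n_j$. The first step gains one plus twice the number of points in the open square $(l_j,r_j)^2$. Only points of other triples can lie in this square. A triple $i$ in state $231$ has one point there for each endpoint of $[l_i,r_i]$ which lies in $(l_j,r_j)$. In state $312$ it has the same number, unless the two intervals overlap, in which case it has none instead of one. If $d_j'$ neighbors of $j$ are in state $312$, the total change is therefore
\[
2(r_j-l_j-1-d_j')-2n_j=d_j-2d_j'.
\]
This is also the change in the size of the cut. Hence $\dis(F)-\dis(F_0)$ is the size of the cut attached to $F$, where $F_0$ is the transversal with all triples in state $231$.

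Let $x$ be the element attached to this configuration, and let $\kappa$ be the size of a maximum cut. By Proposition \ref{T:config},
\[
\dim X_x(1)=\tfrac12\bigl(\ell(x)+n_0+m+\dis(F_0)+\kappa\bigr).
\]
The length of $x$ is polynomial in $m$. A reduced word for $x$, and every term on the right other than $\kappa$, can be computed in polynomial time. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} E.~T. Beazley, \emph{Affine Deligne-Lusztig varieties associated to additive affine Weyl group elements}, J. Algebra \textbf{349} (2012), 63--79.

\bibitem{Bed} R. B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra \textbf{93} (1985), 332--353.

\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Deo} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985), 499--511.

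\bibitem{GHKR06} U. G\"ortz, T. Haines, R. Kottwitz, and D. Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{39} (2006), 467--511.

\bibitem{GHKR10} U. G\"ortz, T. Haines, R. Kottwitz, and D. Reuman, \emph{Affine Deligne-Lusztig varieties in affine flag varieties}, Compos. Math. \textbf{146} (2010), 1339--1382.

\bibitem{GH} U. G\"ortz and X. He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010), 1009--1028.

\bibitem{GHN} U. G\"ortz, X. He, and S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne-Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 647--665.

\bibitem{He07} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. \textbf{215} (2007), 469--503.

\bibitem{He14} X. He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

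\bibitem{HeICM} X. He, \emph{Some results on affine Deligne-Lusztig varieties}, Proceedings of the ICM 2018, arXiv:1807.02158.

\bibitem{He21} X. He, \emph{Cordial elements and dimensions of affine Deligne-Lusztig varieties}, Forum Math. Pi \textbf{9} (2021), e9.

\bibitem{HN} X. He and S. Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. \textbf{150} (2014), 1903--1927.

\bibitem{Kot} R. Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of reductive groups}, Pure Appl. Math. Q. \textbf{2} (2006), 817--836.

\bibitem{Lim} D.~G. Lim, \emph{Nonemptiness of single affine Deligne-Lusztig varieties}, arXiv:2302.04976.

\bibitem{MNKF} S. Masuda, K. Nakajima, T. Kashiwabara, and T. Fujisawa, \emph{Crossing minimization in linear embeddings of graphs}, IEEE Trans. Comput. \textbf{39} (1990), 124--127.

\bibitem{MST} E. Mili\'cevi\'c, P. Schwer, and A. Thomas, \emph{Dimensions of affine Deligne-Lusztig varieties: a new approach via labeled folded alcove walks and root operators}, Mem. Amer. Math. Soc. \textbf{261} (2019), no.~1260.

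\bibitem{Rap} M. Rapoport, \emph{A guide to the reduction modulo $p$ of Shimura varieties}, Ast\'erisque \textbf{298} (2005), 271--318.

\bibitem{Sche} P. Scherk, \emph{On the decomposition of orthogonalities into symmetries}, Proc. Amer. Math. Soc. \textbf{1} (1950), 481--491.

\bibitem{SchGen} F. Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.

\bibitem{SchLevi} F. Schremmer, \emph{Newton strata in Levi subgroups}, arXiv:2305.00683.

\bibitem{SchDBG} F. Schremmer, \emph{Affine Deligne-Lusztig varieties via the double Bruhat graph II: Iwahori-Hecke algebra}, arXiv:2306.06873.

\bibitem{Vie} E. Viehmann, \emph{Minimal Newton strata in Iwahori double cosets}, Int. Math. Res. Not. IMRN (2021), arXiv:1903.02038.

\end{thebibliography}

\end{document}
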